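\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H^2}
\newcommand{\ex}{\mathbf x}
\newcommand{\ey}{\mathbf y}
\newcommand{\eX}{\mathbf X}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf The 3D smectic energy: short proofs of the sharp lower bound
and of compactness}
\author{Claude}
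\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the smectic energy
\[
\E_\e(u)=\frac12\int_\Omega \frac1\e\Big(\partial_z u-\frac12|\nabla_\bot u|^2\Big)^2
+\e(\Delta_\bot u)^2\,d\ex,\qquad \Omega\subset\R^3,
\]
Novack and Yan proved an asymptotic lower bound as $\e\to0$, its sharpness at
limits with bounded $BV$ gradient, and a compactness theorem. We give short,
self-contained proofs of all three. The lower bound comes from one complex
entropy and Plancherel's theorem, and needs no hypothesis on the Gaussian
curvature of the layers. Sharpness comes from one radial mollifier of variable
width, whose energy is estimated by Fubini's theorem and Fatou's lemma; no
general upper bound theorem is invoked. Compactness, for $\Delta_\bot u_n$ of
constant sign, comes from an integration by parts. It needs no boundary bound,
and any exponent $r>1$ can replace $r>6$ in the $L^r$ bound on the gradients.
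\end{abstract}

\section{Introduction}

This article concerns the limit $\e\to0$ of the smectic-A energies
\begin{equation}\label{energy}
\E_\e(u)=\frac12\int_\Omega\Big[\frac1\e R(\nabla u)^2+\e(\Delta_\bot u)^2\Big]d\ex,
\qquad R(m)=m_3-\frac12|m_\bot|^2 .
\end{equation}
The set $\Omega\subset\R^3$ is open and $\ex=(x,y,z)$. We write
$m_\bot=(m_1,m_2)$ for $m\in\R^3$, and $\nabla_\bot=(\partial_x,\partial_y)$,
$\Delta_\bot=\partial_x^2+\partial_y^2$.

We reprove the main results of Novack and Yan
\cite[Theorems 3.6, 4.1 and 5.1]{NY3}, in the following form:
\begin{itemize}
\item the lower bound $\liminf\E_{\e_n}(u_n)\ge|Iu|(\Omega)$, where $Iu$ is the
entropy production of the limit $u$ (Theorem \ref{lower}). The curvature
hypothesis $\e_n^2\int_\Omega\det\nabla_\bot^2u_n\to0$ of \cite{NY3} is removed;
\item a family attaining this bound on any bounded Lipschitz domain, when
$R(\nabla u)=0$ and $\nabla u\in BV\cap L^\infty$ (Theorem \ref{upper}). In this
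case
\begin{equation}\label{cost}
|Iu|(\Omega)=\int_{J_{\nabla u}}
\frac{|\nabla_\bot u^+-\nabla_\bot u^-|^4}{12\,|\nabla u^+-\nabla u^-|}\,d\HH ;
\end{equation}
\item compactness of the gradients when the energies are bounded, each
$\Delta_\bot u_n$ has one sign, and $\nabla u_n$ is bounded in $L^r$ for some
$r>1$ (Theorem \ref{compact}). The sign condition is the one in \cite{NY3}. The
further requirements made there, namely $r>6$, a $C^1$ boundary and a bound in
$L^2(\partial\Omega)$, are removed.
\end{itemize}

For the lower bound, put $\partial_\pm=\partial_x\pm i\partial_y$. The entropies
of \cite{NY3} combine into one complex field $\Sigma$ with
\[
\dive\Sigma(\nabla u)=R(\nabla u)\,\partial_+\partial_+u,
\qquad\text{while}\qquad \Delta_\bot u=\partial_-\partial_+u .
\]
On compactly supported functions, $\partial_+f$ and $\partial_-f$ have the same
$L^2$ norm. Testing the first identity with a complex function therefore gives
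the theorem at once. The supremum over rotated entropies, the eigenvalues of the
Hessian and the curvature term do not appear.

Sharpness is the deepest of the three statements. In \cite{NY3} it is deduced
from a cell problem and a general theorem of Poliakovsky \cite{Pol08}. We prove it
directly, from two observations. First, the optimal one-dimensional transition is
always the logistic function, at a scale inversely proportional to the jump of
$\nabla u$. So a single radial kernel serves for all jumps, and only its width has
to be chosen. Second, if the energy density of the mollified function is divided by
the mass of $|D\nabla u|$ in the mollification ball, the quotient is a bounded,
upper semicontinuous function of the rescaled gradient. Fubini's theorem turns the
energy into an integral of this quotient against $|D\nabla u|$, and Fatou's lemma
applies (Lemma \ref{average}). The jump set is never covered or flattened, and the
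Cantor part needs no separate estimate.

For compactness, the sign condition bounds $\Delta_\bot u_n$ in $L^1_\loc$, and we
test with a truncation of $u_n-u_k$. This replaces the compensated compactness
argument of \cite{NY3}.

Section \ref{sec:prelim} discusses earlier work and states the textbook facts on
$BV$ functions that we use. Sections \ref{sec:lower}, \ref{sec:upper} and
\ref{sec:compact} treat the lower bound, the upper bound and compactness.

\section{Background and Preliminaries}\label{sec:prelim}

\subsection{Physical background}

In \eqref{energy}, $u$ is the displacement of the smectic layers from a flat stack.
The quantity $R(\nabla u)$ measures their compression, $\Delta_\bot u$ their
bending, and $\e$ is the penetration length. Brener and Marchenko \cite{BM} found
an exact edge dislocation for this nonlinear model. Santangelo and Kamien
\cite{SK} showed that, among deformations with $\det\nabla_\bot^2u=0$, the energy
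is minimized by solutions of the BPS equation $R(\nabla u)=\pm\e\Delta_\bot u$.
The results of \cite{NY3} justify the resulting equipartition of energy for curved
layers; see Remark \ref{equi}. The two-dimensional model is treated in \cite{NY2}.

\subsection{Mathematical background and sources of the arguments}

Under the constraint $\partial_zu=\frac12$, \eqref{energy} becomes a planar
Aviles--Giga energy \cite{AG87}. Entropies for that problem were introduced by Jin
and Kohn \cite{JK}, and the associated defect measure by Aviles and Giga
\cite{AG99} and by Ambrosio, De Lellis and Mantegazza \cite{ADM}. The
three-dimensional entropies and the optimal profile used below are due to Novack
and Yan \cite{NY3}; we only rewrite them. The equality
$\|\partial_+f\|_{L^2}=\|\partial_-f\|_{L^2}$ is the classical isometry property of
the Beurling--Ahlfors transform. Local comparisons between the Hessian and the
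Laplacian occur in \cite{NY3} and, for a lattice Aviles--Giga energy, in \cite{CFO}.

The sharp upper bound for the Aviles--Giga energy at $BV$ gradients is due to Conti
and De Lellis \cite{CDL} and to Poliakovsky \cite{Pol07}. The idea of mollifying
with a kernel that depends on the point, and optimizing the kernel afterwards, is
Poliakovsky's \cite{Pol07,Pol08}. Those papers are the closest to Section
\ref{sec:upper}, and Lemma \ref{average} is a one-sided version of their limit
formula for the energy of a mollification. Our contribution is the short proof of
that lemma and the reduction to one radial kernel. Quotients of oscillation by
total variation are studied for another purpose in \cite{ABD}. The truncation
argument of Section \ref{sec:compact} is that of Boccardo and Murat \cite{BoM}.

\subsection{Functions of bounded variation}

Let $m\in(BV\cap L^\infty)(\Omega;\R^3)$ have jump set $J_m$, normal $\nu$ and
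traces $m^\pm$, and put $p=m^+-m^-$. Besides the Poincar\'e inequality and the
$L^1$ lower semicontinuity of the total variation, we use two facts.

\medskip\noindent
{\bf Blow-up} \cite[Lemma 3.76 and Theorem 3.78]{AFP}. For $|Dm|$-a.e.\ $\ex$, the
functions $m(\ex+\e\,\cdot)$ converge in $L^1_\loc(\R^3)$ as $\e\to0$. If
$\ex\in J_m$, the limit equals $m^\pm(\ex)$ on $\{\pm\ey\cdot\nu(\ex)>0\}$.
Otherwise it is a constant, which we denote by $m^+(\ex)=m^-(\ex)$, so that
$p(\ex)=0$. Moreover $Dm\mres J_m=p\otimes\nu\,\HH\mres J_m$.

\medskip\noindent
{\bf Vol'pert's chain rule} \cite[Theorem 3.96]{AFP}. For every $C^1$ map $f$,
\begin{equation}\label{chain}
D(f\circ m)=\Big(\int_0^1\nabla f(m^-+sp)\,ds\Big)Dm .
\end{equation}

Suppose now that $m=\nabla u$ and $R(m)=0$ a.e. Then $Dm$ is symmetric, so
$\nu=\pm p/|p|$ at $\HH$-a.e.\ point of $J_m$. Also $R(m^\pm)=0$, and
$R(m^-+sp)$ is a polynomial of degree at most two in $s$. Hence, $|Dm|$-a.e.,
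\begin{equation}\label{segment}
R(m^-+sp)=\tfrac12|p_\bot|^2\,s(1-s).
\end{equation}

\section{The Complex Entropy and the Lower Bound}\label{sec:lower}

For $m\in\R^3$ let $w=m_1+im_2$, and define $\Sigma(m)\in\C^3$ by
\[
\Sigma(m)=\Big(m_3w-\frac{|w|^2w}{4}\Big)(1,i,0)+\frac{w^3}{12}\,(1,-i,0)
-\frac{w^2}{2}\,(0,0,1).
\]

\begin{definition}
Let $u\in W^{1,3/2}_\loc(\Omega)$ with $\nabla_\bot u\in L^3_\loc$, so that
$\Sigma(\nabla u)\in L^1_\loc$. Put $Iu=\dive\Sigma(\nabla u)$. We write
$u\in AG^{3D}_0(\Omega)$ if $Iu$ is a finite complex measure and $R(\nabla u)=0$ a.e.
\end{definition}

These are the same objects as in \cite{NY3}. Indeed, let
$\xi=(\cos\theta,\sin\theta,0)$ and $\eta=(-\sin\theta,\cos\theta,0)$, and write
$m_\xi=m\cdot\xi$, $m_\eta=m\cdot\eta$. Since $m_\xi+im_\eta=e^{-i\theta}w$ and
$\xi\pm i\eta=e^{\mp i\theta}(1,\pm i,0)$, the real part of $e^{-2i\theta}\Sigma(m)$ is
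\[
\Big(m_3m_\xi-\frac{m_\xi m_\eta^2}{2}-\frac{m_\xi^3}{6}\Big)\xi
-\Big(m_3m_\eta-\frac{m_\eta m_\xi^2}{2}-\frac{m_\eta^3}{6}\Big)\eta
+\frac{m_\eta^2-m_\xi^2}{2}\,(0,0,1).
\]
This is the entropy $\Sigma_{\xi\eta}$ of \cite{NY3}. The $\R^2$-valued measure $Iu$
defined there consists of the entropy productions for $\theta=0$ and $\theta=\pi/4$,
which are the real and imaginary parts of ours.

\begin{lemma}
If $u\in H^2_\loc(\Omega)$, then
\begin{equation}\label{identity}
\dive\Sigma(\nabla u)=R(\nabla u)\,\partial_+^2u .
\end{equation}
\end{lemma}

\begin{proof}
For smooth $u$ and $w=\partial_+u$, the left side is
\begin{multline*}
\partial_+\big(w\,\partial_zu-\tfrac14w^2\bar w\big)+\tfrac1{12}\partial_-(w^3)
-\tfrac12\partial_z(w^2)\\
=R(\nabla u)\,\partial_+w+w\,(\partial_+\partial_zu-\partial_zw)
+\tfrac14w^2(\partial_-w-\partial_+\bar w).
\end{multline*}
The last two terms vanish, since $\partial_zw=\partial_+\partial_zu$ and
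$\partial_-w=\partial_+\bar w=\Delta_\bot u$. The general case follows by
approximation, using $H^1_\loc\subset L^6_\loc$.
\end{proof}

\begin{proposition}\label{bv}
Let $u\in W^{1,\infty}(\Omega)$ with $m=\nabla u\in BV(\Omega;\R^3)$ and $R(m)=0$
a.e. Then $u\in AG^{3D}_0(\Omega)$ and
\[
|Iu|=\frac{|p_\bot|^4}{12|p|}\,\HH\mres J_m .
\]
In particular \eqref{cost} holds.
\end{proposition}

\begin{proof}
Applied to quadratic polynomials, \eqref{identity} says that
$\operatorname{tr}(\nabla\Sigma(q)S)=R(q)(S_{11}-S_{22}+2iS_{12})$ for all
$q\in\R^3$ and all symmetric matrices $S$. So \eqref{chain} and \eqref{segment} give
\[
Iu=\Big(\int_0^1R(m^-+sp)\,ds\Big)\partial_+^2u=\frac{|p_\bot|^2}{12}\,\partial_+^2u .
\]
The coefficient is bounded and vanishes off $J_m$. On $J_m$ the measure
$\partial_+^2u$ has $\HH$-density $(p_1+ip_2)(\nu_1+i\nu_2)$, whose modulus is
$|p_\bot|^2/|p|$.
\end{proof}

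\begin{theorem}\label{lower}
Let $\Omega\subset\R^3$ be open, $\e_n\to0$, $u_n\in H^2_\loc(\Omega)$ and
$u\in W^{1,3/2}_\loc(\Omega)$. Suppose that $\nabla_\bot u_n\to\nabla_\bot u$ in
$L^3_\loc$, that $\partial_zu_n\to\partial_zu$ in $L^{3/2}_\loc$, and that
$\liminf_n\E_{\e_n}(u_n)<\infty$. Then $u\in AG^{3D}_0(\Omega)$ and
\[
|Iu|(\Omega)\le\liminf_{n\to\infty}\E_{\e_n}(u_n).
\]
\end{theorem}

\begin{proof}
Pass to a subsequence along which the energies tend to their lower limit. Write
$\|\cdot\|$ for the norm of $L^2(\Omega)$, and put $R_n=R(\nabla u_n)$,
$w_n=\partial_+u_n$. Then $\|R_n\|^2\le2\e_n\E_{\e_n}(u_n)\to0$, so $R(\nabla u)=0$.

Let $\varphi\in C_c^\infty(\Omega;\C)$ with $|\varphi|\le1$. The symbols of
$\partial_+$ and $\partial_-$ have equal modulus, so
$\|\partial_+(\varphi w_n)\|=\|\partial_-(\varphi w_n)\|$ by Plancherel's theorem.
Since $\partial_-w_n=\Delta_\bot u_n$, it follows that
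\[
\|\varphi\,\partial_+w_n\|\le\|\Delta_\bot u_n\|+\|w_n\partial_+\varphi\|
+\|w_n\partial_-\varphi\|\le\|\Delta_\bot u_n\|+C_\varphi .
\]
By \eqref{identity} and the Cauchy--Schwarz inequality,
\begin{equation}\label{tested}
\Big|\int_\Omega\Sigma(\nabla u_n)\cdot\nabla\varphi\,d\ex\Big|
\le\|R_n\|\,\|\Delta_\bot u_n\|+C_\varphi\|R_n\|\le\E_{\e_n}(u_n)+o(1).
\end{equation}
H\"older's inequality gives $\Sigma(\nabla u_n)\to\Sigma(\nabla u)$ in $L^1_\loc$.
Let $n\to\infty$ and take the supremum over $\varphi$.
\end{proof}

\begin{remark}\label{equi}
If $\E_{\e_n}(u_n)\to|Iu|(\Omega)$, then \eqref{tested} forces
$\|R_n\|\,\|\Delta_\bot u_n\|$ to have the same limit. Subtracting gives
$\e_n^{-1/2}\|R_n\|-\e_n^{1/2}\|\Delta_\bot u_n\|\to0$. Thus compression and bending
share the energy equally along every sequence that attains the bound.
\end{remark}

\section{The Upper Bound}\label{sec:upper}

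In this section $\Omega$ is a bounded Lipschitz domain and
$d(\ex)=\operatorname{dist}(\ex,\R^3\setminus\Omega)$.

\begin{theorem}\label{upper}
Let $u\in W^{1,\infty}(\Omega)$ with $\nabla u\in BV(\Omega;\R^3)$ and
$R(\nabla u)=0$ a.e. There are $u_\e\in C^\infty(\overline\Omega)$ such that
$u_\e\to u$ in $W^{1,q}(\Omega)$ for all $1\le q<\infty$, and $\E_\e(u_\e)$
converges to the quantity \eqref{cost}.
\end{theorem}

The main step is a lemma on nonlocal functionals of a $BV$ map. Fix a ball
$B=B_L(0)$ and a compact set $P\subset\R^3$. Let $\mathcal X$ be the set of
measurable maps $v:B\to P$, with the $L^1$ distance, and put
\[
\osc v=\int_B\int_B|v(\ey)-v(\ey')|\,d\ey\,d\ey' .
\]
Given $m\in BV(\Omega;\R^3)$ with values in $P$, define elements of $\mathcal X$ by
\begin{align*}
m_{\ex,\e}(\ey)&=m(\ex+\e\ey)&&\text{for }\ex\in\Omega_\e:=\{d>L\e\},\\
m_\ex^t(\ey)&=m^\pm(\ex)\ \text{ if }\pm(t+\ey\cdot\nu(\ex))>0
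&&\text{for }\ex\in J_m,\ |t|<L .
\end{align*}

\begin{lemma}\label{average}
Let $F:\overline\Omega\times\mathcal X\to[0,\infty)$ be continuous, with
$F(\ex,v)\le C(\osc v)^2$. Then
\[
\limsup_{\e\to0}\frac1\e\int_{\Omega_\e}F(\ex,m_{\ex,\e})\,d\ex
\le\int_{J_m}\int_{-L}^LF(\ex,m_\ex^t)\,dt\,d\HH(\ex).
\]
\end{lemma}

\begin{proof}
Put $G(\ex,v)=F(\ex,v)/|Dv|(B)$, with $G=0$ if $v$ is constant or is not in $BV$.
The Poincar\'e inequality $\osc v\le C|Dv|(B)$ gives $G\le C\osc v$. Hence $G$ is
bounded, and it is continuous wherever $v$ is constant. At every other point it is
upper semicontinuous, because $|Dv|(B)$ is positive there and lower semicontinuous.

Let $G_\e(\ex)=G(\ex,m_{\ex,\e})$ on $\Omega_\e$, and $G_\e=0$ elsewhere. Since
$|Dm_{\ex,\e}|(B)=\e^{-2}|Dm|(B_{L\e}(\ex))$, Fubini's theorem gives
\begin{equation}\label{fubini}
\frac1\e\int_{\Omega_\e}F(\ex,m_{\ex,\e})\,d\ex
=\frac1{\e^3}\int_{\Omega_\e}G_\e(\ex)\,|Dm|(B_{L\e}(\ex))\,d\ex
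=\int_\Omega\int_BG_\e(\ex+\e\ey)\,d\ey\,d|Dm|(\ex).
\end{equation}
For $|Dm|$-a.e.\ $\ex$ and every $\ey\in B$, the maps $m_{\ex+\e\ey,\e}$ converge in
$\mathcal X$. The limit is constant if $\ex\notin J_m$, and is
$m_\ex^{\ey\cdot\nu}$ if $\ex\in J_m$. By Fatou's lemma for bounded functions, the
upper limit of \eqref{fubini} is therefore at most
\[
\int_{J_m}\int_BG(\ex,m_\ex^{\ey\cdot\nu})\,d\ey\;|p|\,d\HH(\ex).
\]
Finally, the slice $B\cap\{\ey\cdot\nu=t\}$ has area $\pi(L^2-t^2)$, while
$|Dm_\ex^t|(B)=|p|\,\pi(L^2-t^2)$. So the inner integral equals
$|p|^{-1}\int_{-L}^LF(\ex,m_\ex^t)\,dt$.
\end{proof}

To mollify up to the boundary without extending $u$, we use a standard inward shift.

\begin{lemma}\label{shift}
There is $V\in C_c^\infty(\R^3;\R^3)$ such that $\ex+\e V(\ex)\in\Omega_\e$ for all
$\ex\in\overline\Omega$ and all small $\e>0$.
\end{lemma}

\begin{proof}
Near a boundary point, $\Omega$ is the region above the graph of a
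$\Lambda$-Lipschitz function. If $e$ is the upward vector of length
$\sqrt{1+\Lambda^2}$, then $d(\ex+te)\ge d(\ex)+t$ for $\ex\in\overline\Omega$ near
that point and small $t\ge0$. Cover $\partial\Omega$ by finitely many such
neighborhoods, with vectors $e_j$. Choose smooth $\chi_j\ge0$, compactly supported
in them, with $\sum\chi_j>L$ near $\partial\Omega$, and put $V=\sum\chi_je_j$.
Adding the displacements $\e\chi_j(\ex)e_j$ one at a time gives
$d(\ex+\e V(\ex))\ge d(\ex)+\e\sum\chi_j(\ex)$. For small $\e$ this exceeds $L\e$
on all of $\overline\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $m=\nabla u$ and $\sigma=\frac{|p_\bot|^4}{12|p|}\HH\mres J_m$, and fix
$\delta>0$. We construct $u_\e$ converging to $u$ as in the statement, with
\begin{equation}\label{goal}
\limsup_{\e\to0}\E_\e(u_\e)\le(1+\delta)\big(\sigma(\Omega)+\delta\big).
\end{equation}
This suffices. A diagonal choice $\delta=\delta(\e)\to0$ then gives
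$\limsup\E_\e(u_\e)\le\sigma(\Omega)$, and Theorem \ref{lower} with Proposition
\ref{bv} gives $\liminf\E_\e(u_\e)\ge\sigma(\Omega)$.

\medskip\noindent
{\it Step 1: the kernel.} The logistic function $g_0(t)=(1+e^{-t})^{-1}$ satisfies
$g_0'=g_0(1-g_0)$, so
\[
\int_\R(g_0')^2\,dt=\int_\R g_0^2(1-g_0)^2\,dt=\int_0^1s(1-s)\,ds=\frac16 .
\]
Take an even $\chi\in C_c^\infty((-1,1);[0,1])$ equal to $1$ near $0$. Put
$k(t)=c_N\chi(t/N)g_0'(t)$, where $c_N\ge1$ is chosen so that $\int k=1$, and put
$g(t)=\int_{-\infty}^tk$. Then $k\le c_Ng_0'$, $g\le c_Ng_0$ and
$1-g\le c_N(1-g_0)$. Since $c_N\to1$, we can fix $N$ so that
\begin{equation}\label{profile}
\int_\R k^2\,dt\le\frac{1+\delta}6,\qquad\int_\R g^2(1-g)^2\,dt\le\frac{1+\delta}6 .
\end{equation}
As $k$ is even, and analytic near $0$, the radial function
$\rho(\ey)=-k'(|\ey|)/(2\pi|\ey|)$ belongs to $C_c^\infty(B_N(0))$. For every unit
vector $\nu$, polar coordinates give
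\begin{equation}\label{marginal}
\int_{\{\ey\cdot\nu=t\}}\rho\,d\HH=-\int_{|t|}^\infty k'(s)\,ds=k(t).
\end{equation}
In particular $\int\rho=1$. We write $\rho_a=a^{-3}\rho(\cdot/a)$.

\medskip\noindent
{\it Step 2: the width.} There is a smooth $b:\R^3\to(0,\infty)$, bounded away from
$0$ and $\infty$, with
\begin{equation}\label{width}
\frac12\int\Big(\frac{|p|}b+\frac b{|p|}\Big)d\sigma\le\sigma(\Omega)+\delta .
\end{equation}
Indeed, $\int(1+|p|^{-1})\,d\sigma<\infty$, because $|p|$ is bounded and
$\HH$-integrable on $J_m$. For $\tau>0$, approximate $|p|+\tau$ $\sigma$-a.e.\ by
smooth functions $b$ with values in $[\tau,\tau+\sup|p|]$. By dominated convergence,
the left side of \eqref{width} tends to a limit that is at most
$\sigma(\Omega)+\frac\tau2\int|p|^{-1}d\sigma$. Now take $\tau$ small.

Put $a=2/b$, $L=N\sup a$ and $P=\{q\in\R^3:|q|\le\|m\|_{L^\infty},\ R(q)=0\}$. Let
$V$ be given by Lemma \ref{shift}. From now on, constants may depend on all these
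choices, but not on $\e$.

\medskip\noindent
{\it Step 3: the competitor.} For $h>0$ and $d(\eX)>Nh$, let
$U(\eX,h)=\int\rho(\ey)\,u(\eX+h\ey)\,d\ey$. For $\ex\in\overline\Omega$ define
\[
u_\e(\ex)=U\big(\eX,\e a(\eX)\big),\qquad\text{where }\ \eX=\ex+\e V(\ex)\in\Omega_\e .
\]
Each first derivative of $U$ in $(\eX,h)$ has the form
$h^{-3}\int K((\ey-\eX)/h)\cdot m(\ey)\,d\ey$ with $K\in C_c^\infty(B_N(0);\R^3)$.
So $U$ is smooth, its first derivatives are bounded, and its second derivatives are
$O(1/h)$. The map $\ex\mapsto(\eX,\e a(\eX))$ differs from $\ex\mapsto(\ex,0)$ by
$O(\e)$ in $C^2(\overline\Omega)$. The chain rule therefore gives
$\nabla u_\e=\nabla_\eX U+O(\e)$ and $\nabla^2u_\e=\nabla^2_\eX U+O(1)$. In other
words, with $a=a(\eX)$ and uniformly in $\Omega$,
\begin{equation}\label{frozen}
\begin{split}
\nabla u_\e(\ex)&=\int_B\rho_a\,m_{\eX,\e}\,d\ey+O(\e),\\
\e\Delta_\bot u_\e(\ex)&=-\int_B\nabla_\bot\rho_a\cdot(m_{\eX,\e})_\bot\,d\ey+O(\e).
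\end{split}
\end{equation}
Thus $\nabla u_\e$ is uniformly bounded and converges to $m$ at every Lebesgue point.
Also $u_\e\to u$ uniformly. Hence $u_\e\to u$ in $W^{1,q}(\Omega)$ for all $q<\infty$.

\medskip\noindent
{\it Step 4: the energy.} On $\overline\Omega\times\mathcal X$ define the continuous
function
\[
F(\ex,v)=\frac12R\Big(\int_B\rho_{a(\ex)}v\,d\ey\Big)^2
+\frac12\Big(\int_B\nabla_\bot\rho_{a(\ex)}\cdot v_\bot\,d\ey\Big)^2 .
\]
For any $\ey'\in B$ we have $R(v(\ey'))=0$, and $\int\rho_a=1$, $\int\nabla\rho_a=0$.
Since $R$ is locally Lipschitz, both squared quantities are bounded in absolute value
by $C\int_B|v(\ey)-v(\ey')|\,d\ey$. Averaging in $\ey'$ gives $F\le C(\osc v)^2$.

For small $\e$, the map $\ex\mapsto\eX$ is a diffeomorphism with Jacobian $1+O(\e)$,
and it sends $\Omega$ into $\Omega_\e$. By \eqref{frozen} and the triangle inequality
in $L^2$,
\[
\E_\e(u_\e)^{1/2}\le\Big(\frac{1+C\e}{\e}\int_{\Omega_\e}F(\eX,m_{\eX,\e})\,d\eX\Big)^{1/2}
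+C\e^{1/2}.
\]
So Lemma \ref{average} yields
\begin{equation}\label{reduced}
\limsup_{\e\to0}\E_\e(u_\e)\le\int_{J_m}\int_{-L}^LF(\ex,m_\ex^t)\,dt\,d\HH(\ex).
\end{equation}
At $\ex\in J_m$, \eqref{marginal} and the divergence theorem give
\[
\int_B\rho_a\,m_\ex^t\,d\ey=m^-+g(t/a)\,p,\qquad
\int_B\nabla_\bot\rho_a\cdot(m_\ex^t)_\bot\,d\ey=-\frac{k(t/a)}a\,p_\bot\cdot\nu_\bot .
\]
Using \eqref{segment}, $|p_\bot\cdot\nu_\bot|=|p_\bot|^2/|p|$, \eqref{profile} and
$a=2/b$, we obtain
\begin{align*}
\int_{-L}^LF(\ex,m_\ex^t)\,dt
&=|p_\bot|^4\Big(\frac a8\int_\R g^2(1-g)^2\,dt+\frac1{2a|p|^2}\int_\R k^2\,dt\Big)\\
&\le(1+\delta)\,\frac{|p_\bot|^4}{12|p|}\cdot\frac12\Big(\frac{|p|}b+\frac b{|p|}\Big).
\end{align*}
Together with \eqref{reduced} and \eqref{width}, this proves \eqref{goal}.
\end{proof}

\section{Compactness}\label{sec:compact}

\begin{theorem}\label{compact}
Let $\Omega\subset\R^3$ be bounded and open, $\e_n\to0$ and $u_n\in H^2_\loc(\Omega)$.
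Suppose that $\E_{\e_n}(u_n)\le C$ and that $\|\nabla u_n\|_{L^r(\Omega)}\le C$ for
some $r>1$. Suppose also that, for each $n$, either $\Delta_\bot u_n\ge0$ a.e.\ or
$\Delta_\bot u_n\le0$ a.e. Then $\{\nabla u_n\}$ is precompact in $L^q(\Omega)$ for
$1\le q<r$.
\end{theorem}

\begin{proof}
Fix a ball $B$ with $\overline B\subset\Omega$ and $\varphi\in C_c^\infty(B;[0,1])$.
The sign condition gives
\begin{equation}\label{L1}
\int\varphi\,|\Delta_\bot u_n|\,d\ex
=\Big|\int\nabla_\bot\varphi\cdot\nabla_\bot u_n\,d\ex\Big|\le C .
\end{equation}
After subtracting constants and passing to a subsequence, $\{u_n\}$ is Cauchy in
$L^1(B)$ by Rellich's theorem. Let $v=u_n-u_k$, $\delta>0$ and
$T=\max(-\delta,\min(v,\delta))$. By \eqref{L1},
\[
\int_{\{|v|<\delta\}}\varphi\,|\nabla_\bot v|^2\,d\ex
=-\int T\,\big(\varphi\,\Delta_\bot v+\nabla_\bot\varphi\cdot\nabla_\bot v\big)\,d\ex
\le C\delta .
\]
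Hence, for every $\lambda>0$,
\[
\big|\{\varphi=1,\ |\nabla_\bot v|>\lambda\}\big|
\le\frac{C\delta}{\lambda^2}+\frac{\|v\|_{L^1(B)}}{\delta}.
\]
Letting $n,k\to\infty$ and then $\delta\to0$, we see that $\nabla_\bot u_n$ is Cauchy
in measure on $\{\varphi=1\}$. Countably many such sets cover $\Omega$, so
$\nabla_\bot u_n$ converges a.e.\ in $\Omega$ along a diagonal subsequence.

The energy bound gives $R(\nabla u_n)\to0$ in $L^2$. So
$\partial_zu_n=R(\nabla u_n)+\frac12|\nabla_\bot u_n|^2$ also converges a.e.\ along a
further subsequence. The $L^r$ bound and Vitali's theorem now give convergence of
$\nabla u_n$ in $L^q(\Omega)$ for all $q<r$.
\end{proof}

\begin{remark}
The sign condition enters only through \eqref{L1}, so it can be replaced by a bound on
$\Delta_\bot u_n$ in $L^1_\loc(\Omega)$. We do not address the question, raised in
\cite{NY3}, of compactness without any condition of this kind.
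\end{remark}

\begin{thebibliography}{99}

\bibitem{ADM} L.~Ambrosio, C.~De Lellis and C.~Mantegazza, \emph{Line energies for
gradient vector fields in the plane}, Calc. Var. Partial Differential Equations 9
(1999), 327--355.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded
Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{ABD} A.~Arroyo-Rabasa, P.~Bonicatto and G.~Del Nin, \emph{Local Poincar\'e
constants and mean oscillation functionals for $BV$ functions}, arXiv:2402.10794.

\bibitem{AG87} P.~Aviles and Y.~Giga, \emph{A mathematical problem related to the
physical theory of liquid crystal configurations}, Proc. Centre Math. Anal. Austral.
Nat. Univ. 12 (1987), 1--16.

\bibitem{AG99} P.~Aviles and Y.~Giga, \emph{On lower semicontinuity of a defect energy
obtained by a singular limit of the Ginzburg--Landau type energy for gradient fields},
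Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 1--17.

\bibitem{BoM} L.~Boccardo and F.~Murat, \emph{Almost everywhere convergence of the
gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19
(1992), 581--597.

\bibitem{BM} E.~A.~Brener and V.~I.~Marchenko, \emph{Nonlinear theory of dislocations
in smectic crystals: an exact solution}, Phys. Rev. E 59 (1999), R4752.

\bibitem{CFO} M.~Cicalese, M.~Forster and G.~Orlando, \emph{Variational analysis of the
$J_1$-$J_2$-$J_3$ model: a non-linear lattice version of the Aviles--Giga functional},
arXiv:2110.10047.

\bibitem{CDL} S.~Conti and C.~De Lellis, \emph{Sharp upper bounds for a variational
problem with singular perturbation}, Math. Ann. 338 (2007), 119--146.

\bibitem{JK} W.~Jin and R.~V.~Kohn, \emph{Singular perturbation and the energy of
folds}, J. Nonlinear Sci. 10 (2000), 355--390.

\bibitem{NY2} M.~Novack and X.~Yan, \emph{Compactness and sharp lower bound for a 2D
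smectics model}, J. Nonlinear Sci. 31 (2021); arXiv:2007.07962.

\bibitem{NY3} M.~Novack and X.~Yan, \emph{Nonlinear approximation of 3D smectic liquid
crystals: sharp lower bound and compactness}, Calc. Var. Partial Differential Equations
61 (2022); arXiv:2106.05195.

\bibitem{Pol07} A.~Poliakovsky, \emph{Upper bounds for singular perturbation problems
involving gradient fields}, J. Eur. Math. Soc. 9 (2007), 1--43.

\bibitem{Pol08} A.~Poliakovsky, \emph{A general technique to prove upper bounds for
singular perturbation problems}, J. Anal. Math. 104 (2008), 247--290.

\bibitem{SK} C.~D.~Santangelo and R.~D.~Kamien, \emph{Bogomol'nyi, Prasad, and
Sommerfield configurations in smectics}, Phys. Rev. Lett. 91 (2003), 045506.

\end{thebibliography}

\end{document}
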